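\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}
\newcommand{\Kc}{\mathcal K}\newcommand{\Uc}{\mathcal U}\newcommand{\Dc}{\mathcal D}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Stab}{Stab}

\title{Derived categories over $\mathbb Q$ with no real Fourier--Mukai partner}
\author{Claude}
\date{Autonomous unpublished manuscript}

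\begin{document}

\begin{abstract}
We prove that the derived category of a smooth projective variety can be defined over a smaller field than every variety which realizes it. In each dimension at least two, we construct a complex variety whose derived category has a model over $\QQ$, while none of its Fourier--Mukai partners has a model even over $\RR$. The basic examples are K3 surfaces of degree $12$. By a sequence of mutations, we also construct Calabi--Yau threefolds of Picard number one which are not birational to any real variety, but whose derived category descends to a semiorthogonal component of a Fano variety over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

Write $D(X)$ for the dg enhanced bounded derived category of a smooth projective variety $X$. If $X$ is complex and $F\subset\CC$ is a subfield, a \emph{model of $D(X)$ over $F$} is a smooth and proper $F$-linear dg category $\Kc$ whose base change $\Kc_\CC$ is Morita equivalent to $D(X)$. Any Fourier--Mukai partner of $X$ defined over $F$ gives such a model. We study the converse.

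\begin{question}\label{question}
If $D(X)$ has a model over $F$, is some Fourier--Mukai partner of $X$ defined over $F$?
\end{question}

The answer is positive if $\omega_X$ or $\omega_X^{-1}$ is ample. Indeed, as in \cite{BO}, the Serre functor of $\Kc$ produces an $F$-form of the (anti)canonical ring. It is also positive for curves of genus one, since their derived category determines their $j$-invariant.

\subsection*{Forms of K3 categories}
Twisted forms of derived categories were studied by Antieau \cite{An}. For K3 surfaces, several results suggest that the category is more flexible than the variety. Sosna found conjugate surfaces which are derived equivalent but not isomorphic \cite{So}. Brakkee showed that the two K3 surfaces associated to certain cubic fourfolds are moduli spaces of sheaves on each other \cite{Bk}. Auel and Petok used point counts over finite fields to obstruct a given K3 category from being geometric \cite{AP}.

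A negative answer to Question \ref{question} needs two things at once: a coherent descent datum on the category, and an obstruction which applies to all partners. We are not aware of an earlier example with both. In Sections \ref{sec:k3} and \ref{sec:products} we prove the following:

\begin{theorem}\label{thm:k3}
Let $k\subset\CC$ be an imaginary quadratic field. There is a K3 surface $S$ over $k$ such that, for every $n\geq0$:
\begin{enumerate}
\item $D(S_\CC\times\PP^n)$ has a model over $\QQ$;
\item no Fourier--Mukai partner of $S_\CC\times\PP^n$ is defined over $\RR$.
\end{enumerate}
Hence Question \ref{question} has a negative answer in every dimension at least two.
\end{theorem}

\subsection*{Conjugate Calabi--Yau threefolds}
Intersections of two translates of $G(2,5)$ in $\PP^9$ come in pairs which are derived equivalent \cite{KP} and in general not birational \cite{OR,BCP}. In Section \ref{sec:cy} we choose the two members of a pair to be complex conjugate. The model of the category is then explicit.

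\begin{theorem}\label{thm:cy}
Let $k\subset\CC$ be an imaginary quadratic field. There exist a smooth Fano variety $M$ over $\QQ$, an admissible subcategory $\Kc\subset D(M)$ and a Calabi--Yau threefold $X$ over $k$ of geometric Picard number one such that:
\begin{enumerate}
\item $\Kc_\CC\cong D(X_\CC)$;
\item $X_\CC$ is not birational to any variety defined over $\RR$;
\item $\Kc_\RR$ is not equivalent to $D(Y,\alpha)$ for any smooth projective real variety $Y$ and any Brauer class $\alpha$ on $Y$.
\end{enumerate}
\end{theorem}

We do not classify the Fourier--Mukai partners of these threefolds, so Theorem \ref{thm:cy} does not exclude that some other real form of $D(X_\CC)$ is geometric. Taking products, we obtain varieties whose derived category is defined over $\QQ$, while their birational class needs a field of arbitrarily large degree (Corollary \ref{cor:degree}).

Both constructions start from a homogeneous variety over $\QQ$ with two contractions over $k$, which are exchanged by the Galois group. A rational hyperplane section yields two conjugate, derived equivalent varieties, and the main task is to make the equivalence satisfy a cocycle condition. For surfaces we do this with a stability condition which has trivial stabilizer, in the spirit of \cite{Hu2}. For threefolds we mutate an exceptional collection until it becomes symmetric in the two contractions.

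Throughout, a bar denotes complex conjugation, and $N(-)$ is the numerical Grothendieck group.

\section{K3 surfaces of degree 12}\label{sec:k3}

\subsection{A twisted orthogonal Grassmannian}
Write $k=\QQ(\sqrt{-m})$, and endow $V=\QQ^8$ with the quadratic form
\[
x_1y_1+x_2y_2+x_3y_3+z^2+mw^2 .
\]
The two families $Q_\pm$ of isotropic $4$-spaces are defined over $k$, and conjugation exchanges them. The variety $OG(3,V)$ is defined over $\QQ$, and over $k$ it has two $\PP^3$-bundle structures $p_\pm:OG(3,V)\to Q_\pm$. A section $s\in\wedge^3V^\vee_\CC$ of the Pl\"ucker line bundle defines the zero loci
\[
S_\pm(s)=Z(p_{\pm*}s)\subset Q_\pm,\qquad\text{with}\qquad \overline{S_+(s)}=S_-(\bar s).
\]
We use the following result of \cite{IMOU,KR}, which realizes a duality of Mukai \cite{Mu}. For very general $s$, the varieties $S_\pm(s)$ are non-isomorphic, derived equivalent K3 surfaces of Picard number one, and their hyperplane class $h$ has $h^2=12$.

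\begin{lemma}\label{lem:special}
There is a K3 surface $S$ over $k$ with $\Pic(S_\CC)=\ZZ h$ and $h^2=12$, such that $S_\CC$ and $\overline{S_\CC}$ are derived equivalent and not isomorphic.
\end{lemma}
\begin{proof}
Let $U\subset\wedge^3V^\vee_k$ be the open set where both zero loci are smooth surfaces. The locus where they are isomorphic as polarized surfaces is constructible and not dense, so we may remove its closure from $U$.

For very general $s$, the two primitive cohomology lattices are Hodge isometric, by the derived Torelli theorem \cite{Or}. On the universal cover of $U(\CC)$, the locus where a fixed isometry respects the Hodge structures is closed analytic. There are countably many isometries, so one of them is Hodge everywhere. Again by \cite{Or}, the surfaces $S_\pm(s)$ are derived equivalent for every $s\in U(\CC)$ at which $S_+(s)$ has Picard number one.

The points of $U(k)$ at which the geometric Picard number of $S_+(s)$ exceeds the generic one form a thin set (\cite[Th\'eor\`eme 5.2]{And}, see also \cite[Section 8]{MP}). Its intersection with $\wedge^3V^\vee$ is thin over $\QQ$ \cite[Proposition 3.2.1]{Se}. By Hilbert irreducibility there is a rational $s\in U$ outside this set. Take $S=S_+(s)$. The class $h$ is primitive because $h^2/2$ is squarefree. Any isomorphism $S_\CC\cong\overline{S_\CC}$ would preserve $h$, so there is none.
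\end{proof}

\subsection{A stability condition with trivial stabilizer}
In this subsection, $T$ and $T'$ are complex K3 surfaces with Picard group $\ZZ h$ and $h^2=12$. We identify $N(T)$ with $\ZZ^3$, writing $(r,d,s)$ for the Mukai vector $(r,dh,s)$. The Mukai pairing is $12dd'-rs'-r's$. Put
\[
\delta=(2,1,4),\qquad \rho(v)=v+\tfrac12(\delta,v)\,\delta .
\]
We have $\delta^2=-4$, and $(\delta,v)=12d-2s-4r$ is always even. So the reflection $\rho$ is integral. The discriminant group of $N(T)$ is $\ZZ/12$, generated by $(0,\frac1{12},0)$, and
\begin{equation}\label{eq:seven}
\rho(0,\tfrac1{12},0)=(1,\tfrac7{12},2).
\end{equation}
Thus $\rho$ acts on the discriminant group as multiplication by $7$.

Let $\beta=h/2$ and $\omega=h/\sqrt{12}$, so that $\exp(\beta+i\omega)=(1,b,6b^2)$ with $b=\frac12+\frac{i}{\sqrt{12}}$. Consider the central charge $Z(v)=(\exp(\beta+i\omega),v)$. Since $Z(\delta)=12b-12b^2-4=0$, the real and imaginary parts of $\exp(\beta+i\omega)$ span $\delta^\perp$.

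If $Z(r,d,s)$ is real, then $r=2d$, and the square $12d^2-4ds$ of this vector is divisible by $4$. Hence no class of square $-2$ has real central charge. By \cite[Sections 6, 10 and 11]{Br}, the pair $(\beta,\omega)$ then defines a stability condition $\sigma_T$ in the distinguished component $\Stab^\dagger(T)$. Its heart is the tilt of $\operatorname{Coh}(T)$ at the slope of $\beta$. Its stable objects of class $(0,0,1)$ and phase one are exactly the skyscraper sheaves.

\begin{lemma}\label{lem:unique}
An autoequivalence of $D(T)$ which fixes $\sigma_T$ is isomorphic to the identity.
\end{lemma}
\begin{proof}
Its action on $N(T)$ fixes $\delta^\perp$ pointwise, so it is $1$ or $\rho$. The transcendental lattice has odd rank, so its only Hodge isometries are $\pm1$ \cite[Corollary 3.3.5]{Hu1}. The Mukai lattice is unimodular, so the two actions agree on the discriminant group. Since $7\not\equiv\pm1\pmod{12}$, Equation \eqref{eq:seven} rules out $\rho$.

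Therefore the autoequivalence sends skyscraper sheaves to skyscraper sheaves, and it has the form $f_*(-\otimes L)$. The line bundle $L$ is trivial because the action on $N(T)$ is trivial. Finally $f$ is the identity, since a K3 surface of Picard number one and degree greater than two has no other automorphism \cite[Corollary 15.2.12]{Hu1}.
\end{proof}

\begin{lemma}\label{lem:exists}
If $T$ and $T'$ are derived equivalent, there is an equivalence $D(T)\to D(T')$ which sends $\sigma_T$ to $\sigma_{T'}$. It is unique up to isomorphism.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:unique}, and existence is clear if $T\cong T'$. Assume that $T\not\cong T'$, and let $g$ be a Hodge isometry of the transcendental lattices. Identify both discriminant groups with $\ZZ/12$ as above. Then $g$ acts by a unit $u\in\{\pm1,\pm7\}$.

If $u=\pm1$, then $\pm g$ extends to a Hodge isometry of $H^2$ preserving $h$, which contradicts the Torelli theorem. So, after changing the sign of $g$ if necessary, $u=7$. By \eqref{eq:seven}, the pair $(\rho,g)$ extends to a Hodge isometry of the Mukai lattices. It fixes $\exp(\beta+i\omega)$, hence it preserves the orientation of the positive directions.

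Every orientation preserving Hodge isometry is induced by an equivalence $\Phi$ which identifies the distinguished components \cite[Section 7]{Ha}. Then $\Phi(\sigma_T)$ and $\sigma_{T'}$ lie in $\Stab^\dagger(T')$ and have the same central charge. By \cite[Theorem 1.1]{Br}, two such stability conditions differ by an autoequivalence, and we compose $\Phi$ with it.
\end{proof}

\subsection{Descent}
\begin{proposition}\label{prop:descent}
Let $S$ be as in Lemma \ref{lem:special}. Then $D(S_\CC)$ has a model over $\QQ$.
\end{proposition}
\begin{proof}
\emph{Step 1.} For $\gamma\in\Aut(\CC)$, the conjugate surface $\gamma S_\CC$ is $S_\CC$ or $\overline{S_\CC}$, according to the action of $\gamma$ on $k$. Let $\Phi_\gamma:D(\gamma S_\CC)\to D(S_\CC)$ be the equivalence of Lemma \ref{lem:exists}. It depends only on $\gamma|_k$.

The condition $\sigma_T$ is defined in terms of Mukai vectors and slope stability. Hence the semilinear equivalence $D(T)\to D(\gamma T)$ sends $\sigma_T$ to $\sigma_{\gamma T}$. Uniqueness gives
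\begin{equation}\label{eq:cocycle}
\Phi_\gamma\circ\gamma(\Phi_{\gamma'})\cong\Phi_{\gamma\gamma'} .
\end{equation}

\emph{Step 2.} The kernel $P$ of an equivalence of K3 surfaces satisfies $\Ext^i(P,P)\cong HH^i(S_\CC)$. This space vanishes for $i<0$ and $i=1$, and is one-dimensional for $i=0$. So $P$ is an isolated point of the moduli space of simple complexes on the product, which is locally of finite type over $k$ \cite{Li}.

It follows that the $\Phi_\gamma$ are defined over a finite Galois extension $L/\QQ$ containing $k$. The isomorphisms \eqref{eq:cocycle} also exist over $L$, since the relevant spaces of morphisms of kernels are one-dimensional and commute with base change. We obtain a homomorphism from $\Gamma=\Gal(L/\QQ)$ to the group of isomorphism classes of semilinear autoequivalences of $D(S_L)$, lifting the action on $L$.

\emph{Step 3.} The space of autoequivalences of the dg category $D(S_L)$ has $\pi_1=HH^0(S_L)^\times=L^\times$, and $\pi_i=HH^{1-i}(S_L)=0$ for $i\geq2$ \cite{To1}. Thus the only obstruction to lifting our homomorphism to a homotopy coherent action is a class in $H^3(\Gamma,L^\times)$.

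When $L$ is enlarged, this class is replaced by its inflation. The group $H^3(\Gal(\overline\QQ/\QQ),\overline\QQ^\times)$ is zero \cite[Section 11.4]{Ta}, so the class vanishes for $L$ large enough. We get a descent datum on $D(S_L)$, and it is effective by \'etale descent for dg categories with a compact generator \cite{To2}. Smoothness and properness can be checked over $L$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:k3} for $n=0$}
The first statement is Proposition \ref{prop:descent}. A K3 surface of Picard number one and degree $12$ has exactly two Fourier--Mukai partners up to isomorphism, itself included \cite{Og}. By Lemma \ref{lem:special}, they are $S_\CC$ and $\overline{S_\CC}$. Neither is isomorphic to its conjugate, so neither is defined over $\RR$. \qed

\section{Calabi--Yau threefolds}\label{sec:cy}

\subsection{Hermitian hyperplane sections}
Let $G=G(2,5)\subset\PP^9$ and $G^\vee\subset\check\PP^9$ be the Grassmannians of planes in $\QQ^5$ and in its dual. To a matrix $A\in GL_{10}(\CC)$ we associate
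\[
M_A=\{(x,y)\in G\times G: x^TAy=0\},\qquad X_A=\{y\in G: Ay\in G^\vee\}.
\]
The variety $X_A=G\cap A^{-1}G^\vee$ is an intersection of two translates of $G$. The intersection of their projective duals is $G^\vee\cap A^TG\cong X_{A^T}$.

By \cite{OR,BCP}, for general $A$ both intersections are transverse, and $X_A$ and $X_{A^T}$ are non-birational Calabi--Yau threefolds of Picard number one. Two such threefolds are birational only if they are isomorphic, which is a constructible condition on $A$. So there is a dense open set $\Omega\subset GL_{10}(\CC)$ on which these statements hold and, by Bertini's theorem, $M_A$ is smooth.

The Hermitian matrices with entries in $k$ form a $\QQ$-structure on the space of all complex matrices, so they are Zariski dense. Fix such a matrix $A\in\Omega$. Then $X:=X_A$ is defined over $k$, and
\begin{equation}\label{eq:conj}
\overline{X_\CC}=X_{\bar A}=X_{A^T}.
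\end{equation}
The semilinear involution $c(x,y)=(\bar y,\bar x)$ preserves $M_A$. Hence $M_A$ descends to a hypersurface $M$ in the Weil restriction of $G_k$ to $\QQ$. It is a smooth Fano variety of dimension $11$, and the canonical bundle of $M_\CC$ is $\Oc(-4,-4)$.

\subsection{Vanishing results}
Let $\Uc$ be the tautological bundle on $G$, and put $\Ac=\langle\Oc,\Uc^\vee\rangle$. For every $i$ one has \cite[Section 6.1]{Ku1}:
\begin{equation}\label{eq:lef}
D(G_\CC)=\langle\Ac(i),\Ac(i+1),\dots,\Ac(i+4)\rangle .
\end{equation}
We call \emph{cell}, and denote by $[i,j]$, the subcategory of $D(M_\CC)$ generated by the restriction of $\Ac(i)\boxtimes\Ac(j)$. This bookkeeping follows the chess game of Kuznetsov and Thomas \cite{Ku2,Th}; see also \cite{JLX}.

\begin{lemma}\label{lem:vanish}
Each cell is generated by an exceptional collection of four vector bundles. If $1\leq j-j'\leq3$, then $\Ext^\bullet([i,j],[i',j'])=0$ for all $i$ and $i'$.
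\end{lemma}
\begin{proof}
For $E,F\in D(G_\CC\times G_\CC)$, the Koszul resolution of $\Oc_M$ gives a triangle
\[
\Ext^\bullet(E,F(-1,-1))\longrightarrow\Ext^\bullet(E,F)\longrightarrow\Ext^\bullet(E|_M,F|_M).
\]
If $E$ and $F$ both lie in $\Ac(i)\boxtimes\Ac(j)$, the first term vanishes by \eqref{eq:lef}. So restriction is fully faithful on this category, which proves the first claim. In the second claim, both $j-j'$ and $j-j'+1$ lie between $1$ and $4$. The first two terms then vanish, by \eqref{eq:lef} and the K\"unneth formula.
\end{proof}

\begin{lemma}\label{lem:start}
There is a semiorthogonal decomposition
\begin{equation}\label{eq:start}
D(M_\CC)=\big\langle\, \Dc,\ [i,j]\ :\ 1\leq i\leq4,\ |i-j|\leq2\,\big\rangle,\qquad \Dc\cong D(X_\CC),
\end{equation}
where the cells are ordered lexicographically.
\end{lemma}
\begin{proof}
Let $\mathcal H\subset G\times\check\PP^9$ be the universal hyperplane section. Homological projective duality for $G$ \cite[Section 6.1]{Ku1}, \cite[Section 6]{KP} gives a $\check\PP^9$-linear decomposition
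\[
D(\mathcal H)=\langle D(G^\vee),\ \Ac(1)\boxtimes D(\check\PP^9),\ \dots,\ \Ac(4)\boxtimes D(\check\PP^9)\rangle .
\]
We base change it along $G\to\check\PP^9$, $y\mapsto Ay$ \cite{Ku3}. This map is transverse to $G^\vee$, and $\mathcal H$ is flat over $\check\PP^9$. So the derived fiber products are $X_\CC$ and $M_\CC$, and
\[
D(M_\CC)=\langle D(X_\CC),\ \Ac(1)\boxtimes D(G_\CC),\ \dots,\ \Ac(4)\boxtimes D(G_\CC)\rangle .
\]
In the block $\Ac(i)\boxtimes D(G_\CC)$, decompose the second factor by \eqref{eq:lef}, starting from $\Ac(i-2)$.
\end{proof}

\subsection{A symmetric collection}
In the picture below, $i$ is the column and $j$ is the row. The cells of \eqref{eq:start} are marked by $\bullet$ and $\circ$. We will trade the three cells $\circ$ for the three cells $\ast$.
\[
\begin{array}{r|cccccc}
6 & & & & &\circ& \\
5 & & & &\bullet&\bullet& \\
4 & & &\bullet&\bullet&\bullet&\ast\\
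3 & &\bullet&\bullet&\bullet&\bullet&\ast\\
2 &\ast&\bullet&\bullet&\bullet&\bullet& \\
1 & &\bullet&\bullet&\bullet& & \\
0 & &\circ&\bullet& & & \\
-1& &\circ& & & & \\ \hline
 &0&1&2&3&4&5
\end{array}
\]

\begin{proposition}\label{prop:sym}
The twenty cells $[i,j]$ with $|i-j|\leq2$ and $2\leq i+j\leq9$ form, in a suitable order, an exceptional collection. If $\Bc$ is the category they generate, then $\Bc^\perp\cong D(X_\CC)$.
\end{proposition}
\begin{proof}
A first component can be moved to the end of a decomposition by twisting it with $\omega_M^{-1}=\Oc(4,4)$. A last component can be moved to the beginning by twisting it with $\omega_M$. We start from \eqref{eq:start}.

\emph{Step 1.} Mutate $\Dc$ to the right through $[1,-1]$ and $[1,0]$, and then move these two cells to the end. We get
\[
D(M_\CC)=\langle\Dc',[1,1],\dots,[4,5],[4,6],[5,3],[5,4]\rangle,\qquad\Dc'\cong\Dc .
\]

\emph{Step 2.} By Lemma \ref{lem:vanish}, there are no morphisms from $[4,6]$ to $[5,3]$ or $[5,4]$. So $[4,6]$ is orthogonal to both, and we can place it last.

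\emph{Step 3.} Move $[4,6]$ to the beginning, where it becomes $[0,2]$, and mutate $\Dc'$ to the left through it. The result is
\[
D(M_\CC)=\langle\Dc'',[0,2],[1,1],\dots,[4,5],[5,3],[5,4]\rangle,\qquad\Dc''\cong\Dc .
\]
These are the cells in the statement.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:cy}}
(1) The $80$ bundles of Proposition \ref{prop:sym} are defined over $k$. They generate an admissible subcategory $\Bc_k\subset D(M_k)$. The involution $c$ sends $[i,j]$ to $[j,i]$, so it preserves $\Bc_k$ and $\Bc_k^\perp$. Let $\pi:M_k\to M$ be the projection, and put
\[
\Kc=\{F\in D(M):\pi^*F\in\Bc_k^\perp\},\qquad\Bc_0=\{F\in D(M):\pi^*F\in\Bc_k\}.
\]
These subcategories are thick and semiorthogonal, so $\langle\Kc,\Bc_0\rangle$ is thick.

Since $\pi^*\pi_*E=E\oplus c^*E$, the functor $\pi_*$ sends $\Bc_k^\perp$ to $\Kc$ and $\Bc_k$ to $\Bc_0$. Every $F\in D(M)$ is a summand of $\pi_*\pi^*F$, hence $D(M)=\langle\Kc,\Bc_0\rangle$. Every $E\in\Bc_k^\perp$ is a summand of $\pi^*\pi_*E$, hence $\Kc_k=\Bc_k^\perp$. Therefore $\Kc_\CC=\Bc^\perp\cong D(X_\CC)$.

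(2) A variety which is birational to a real variety is birational to its own conjugate. This is excluded by \eqref{eq:conj} and the choice of $A$.

(3) We compute the trace of conjugation on $N(\Kc_\CC)_\QQ$. By the Lefschetz theorems, all even cohomology of $M_\CC$ is algebraic. In codimension $p\leq5$ it is that of $G\times G$, and conjugation acts on cycle classes by exchanging the factors. The Grassmannian has $1,1,2$ Schubert classes in codimensions $0,1,2$. So the traces in codimensions $0,\dots,5$ are $1,0,1,0,2,0$. Codimensions $6,\dots,11$ are dual to these, and the trace on $N(M_\CC)_\QQ$ is $8$.

Conjugation permutes the $80$ generators of $\Bc$. It fixes exactly the bundles $\Oc(i,i)$ and $\Uc^\vee(i)\boxtimes\Uc^\vee(i)$ for $1\leq i\leq4$. So its trace on $N(\Bc)_\QQ$ is also $8$. Thus its trace on the four-dimensional space $N(\Kc_\CC)_\QQ\cong N(X_\CC)_\QQ$ is zero.

Suppose that $\Kc_\RR\cong D(Y,\alpha)$. Comparing Serre functors over $\CC$ gives $\dim Y=3$. Take a nonzero $\alpha$-twisted vector bundle $E$ and an ample line bundle $H$ on $Y$. The polynomial $\chi(E,E\otimes H^t)$ has degree three, so the classes of $E\otimes H^t$ for $0\leq t\leq3$ are numerically independent. They are fixed by conjugation, which therefore has trace $4$. This is a contradiction. \qed

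\section{Examples of higher dimension}\label{sec:products}

\subsection{Proof of Theorem \ref{thm:k3} for $n>0$}
Tensoring the category of Proposition \ref{prop:descent} with $D(\PP^n_\QQ)$ gives a model of $D(S_\CC\times\PP^n)$ over $\QQ$.

Suppose that $Y$ is a smooth projective real variety with $D(Y_\CC)\cong D(S_\CC\times\PP^n)$. The equivalence identifies the anticanonical rings, compatibly with their actions on objects. An anticanonical system has a base point exactly when all its sections act nilpotently on some nonzero object. Hence $|-K_Y|$ is free. The anticanonical ring thus defines a morphism $f:Y_\CC\to\PP^n$ with connected fibers, and $f$ descends to a morphism from $Y$ to a real form of $\PP^n$.

By Toda's theorem \cite[Theorem 1.1]{Td}, an equivalence restricts to equivalences between the connected components of corresponding complete intersections of general members of a free system $|mK|$, with $m\in\ZZ$. So the general fiber of $f$ is a Fourier--Mukai partner of $S_\CC$. One of the two partners, say $T$, then occurs as the fiber over a dense open set. The fiber over the conjugate open set is $\overline T$. The two open sets meet, so $T\cong\overline T$, which contradicts Lemma \ref{lem:special}. \qed

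\subsection{Products of threefolds}
\begin{corollary}\label{cor:degree}
Let $k_1,\dots,k_N\subset\CC$ be imaginary quadratic fields. There is a smooth projective complex variety $Z$ with trivial canonical bundle such that $D(Z)$ has a model over $\QQ$, while every subfield of $\CC$ over which some birational model of $Z$ is defined contains $k_1\cdots k_N$.
\end{corollary}
\begin{proof}
The set of $A\in\Omega$ for which $X_A$ is isomorphic to a given threefold is constructible. It is not dense, since $X_A\not\cong X_{A^T}$. So we can choose Hermitian matrices over $k_1,\dots,k_N$ successively, in such a way that the resulting complex threefolds $X_1,\overline{X_1},\dots,X_N,\overline{X_N}$ are pairwise non-isomorphic. Put $Z=X_1\times\dots\times X_N$. The tensor product of the categories of Theorem \ref{thm:cy} is a model of $D(Z)$ over $\QQ$.

Suppose that a birational model of $Z$ is defined over $F$, and let $\gamma\in\Aut(\CC/F)$. Then there is a birational map $\gamma Z\dashrightarrow Z$. It is an isomorphism in codimension one, since both canonical bundles are trivial. On each side, the effective cone and the nef cone are both spanned by the $N$ hyperplane classes. So the map sends ample classes to ample classes, and it is an isomorphism. It permutes the extremal rays of the nef cones, and hence the factors. By our choice of the $X_i$, the automorphism $\gamma$ is trivial on every $k_i$. Therefore $k_i\subset F$ for all $i$.
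\end{proof}

\end{document}
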